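# Similarity to Jordan models for contractions of class $C_0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a contraction $T$ of class $C_0$ and finite multiplicity is similar to its Jordan model. In particular, a multiplicity-free $T$ with an arbitrary minimal function $\theta$ is similar to the Jordan block $S(\theta)$ if and only if $u(T)$ has closed range for every inner divisor $u$ of $\theta$, and if and only if the algebra $H^\infty(T)$ is norm closed. This answers two questions of Clouâtre. The closed range criterion fails in infinite multiplicity. The main tool is a bilinear corona theorem for functions whose values are operators between arbitrary Banach spaces.

## 1. Introduction

Hilbert spaces are complex and separable, and $b_\lambda(z)=(z-\lambda)/(1-\bar\lambda z)$. For an inner function $\theta$, the *Jordan block* $S(\theta)$ is multiplication by $z$ on $H^2/\theta H^2$. A completely non-unitary contraction $T$ is of *class $C_0$* if $\{f\in H^\infty:f(T)=0\}=\theta H^\infty$ for an inner function $\theta$, its *minimal function*. Its *multiplicity* is the least cardinality of a cyclic set of vectors. If the multiplicity is $n<\infty$, then $T$ is quasisimilar to a unique *Jordan model*
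$$J=S(\theta_1)\oplus\dots\oplus S(\theta_n),\qquad \theta_1=\theta,\quad \theta_{k+1}\mid\theta_k,$$
with nonconstant $\theta_k$. The problem is to decide when $T$ is similar to $J$.

### Previous results

Apostol [Ap] and Williams [Wi] proved that a nilpotent operator is similar to an orthogonal sum of Jordan cells exactly when all its powers have closed range. Clouâtre asked two questions about a multiplicity-free $T$, that is, about the case $n=1$.

1. If $u(T)$ has closed range for every inner $u\mid\theta$, is $T$ similar to $S(\theta)$? He proved this when $\theta$ is a Blaschke product whose zeros form an interpolating sequence and have bounded multiplicities [C1].
2. If $H^\infty(T)=\{f(T):f\in H^\infty\}$ is boundedly isomorphic to $H^\infty(S(\theta))$, is $T$ similar to $S(\theta)$? In [C2] he obtained similarity bounds for finite Blaschke products. These depend on the degree and, in degree greater than two, require the isomorphism to have norm close to 1. He applied them to certain infinite products satisfying the generalized Carleson condition. Improvements, again for Blaschke products, are in [C3].

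For multiplicity-free contractions with finite defect indices, Gamal' [Gam, §3] gave a necessary condition for similarity to $S(\theta)$. It is equivalent to condition (R) below. I know of no earlier answer to either question for general $\theta$.

### New results

For $\theta(\lambda)\ne0$ put $R_T(\lambda)=\|b_\lambda(T)^{-1}\|$. Always $1\le R_T\le1/|\theta|$. We say that $T$ satisfies (R) if
$$\inf\{|\theta(\lambda)|\,R_T(\lambda):\lambda\in\mathbb D,\ \theta(\lambda)\neq0\}>0.\tag{R}$$
Let $s_k(A)=\inf\{\|A|_L\|:\dim L=k\}$ denote the $k$-th smallest singular value of $A$.

**Theorem A.** *Let $T$ be of class $C_0$ with Jordan model $J=S(\theta_1)\oplus\dots\oplus S(\theta_n)$, and put $\theta_{n+1}=1$. The following are equivalent.*

- (a) *$T$ is similar to $J$.*
- (b) *$u(T)$ has closed range for every inner $u$ such that $\theta_{k+1}\mid u\mid\theta_k$ for some $k$.*
- (c) *There is $C$ such that $s_k(b_\lambda(T))\le C|\theta_k(\lambda)|$ for all $\lambda\in\mathbb D$ and $1\le k\le n$.*

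Nothing is assumed about the inner functions or the defect operators, and no uniformity is assumed in (b). The next theorem allows any multiplicity.

**Theorem B.** *For $T$ of class $C_0$ with minimal function $\theta$, the following are equivalent.*

- (i) *$T$ is similar to $S(\theta)\oplus T'$, where $T'$ is the restriction of $T$ to a possibly zero invariant subspace.*
- (ii) *$H^\infty(T)$ is norm closed; equivalently, the map $f(T)\mapsto f(S(\theta))$ is bounded.*
- (iii) *$T$ satisfies* (R).

Together these answer both questions.

**Corollary 1.** *For a multiplicity-free $T$ of class $C_0$, each of the following is equivalent to similarity to $S(\theta)$:*

- *$u(T)$ has closed range for every inner $u\mid\theta$;*
- *$H^\infty(T)$ is norm closed;*
- *the commutant of $T$ equals $H^\infty(T)$;*
- *$T$ satisfies* (R).

For example, take $\theta=\exp\big(a\frac{z+1}{z-1}\big)$ and pass to cogenerators. A cyclic strongly continuous contraction semigroup $(T_t)$ that first vanishes at time $a$ is then similar to the shift semigroup on $L^2(0,a)$ if and only if every $T_t$ has closed range.

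For matrices we obtain bounds independent of the dimension and of the spectrum (Corollary 2 in §7). Finite multiplicity cannot be dropped.

**Theorem C.** *There is a contraction $T$ of class $C_0$ such that $u(T)$ has closed range for every inner divisor $u$ of its minimal function, but $T$ is not similar to any orthogonal sum of Jordan blocks.*

The similarities are constructed from the following theorem.

**Theorem D (bilinear corona theorem).** *Let $E_1,E_2$ be complex Banach spaces, and let $F\in H^\infty(B(E_1,E_2))$ satisfy $\inf_{z\in\mathbb D}\|F(z)\|>0$. Then there are $x\in H^\infty(E_1)$ and $y\in H^\infty(E_2^*)$ with $y(z)F(z)x(z)=1$ on $\mathbb D$.*

For $E_1=\mathbb C$ this is a corona theorem with vector-valued data. That case is due to Rosenblum and Tolokonnikov for $\ell^2$, to Uchiyama for $\ell^\infty$, and to Rutsky for a large class of sequence lattices; see [Ru].

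## 2. Standard facts

We use the following results from [SF, Chapter VI] and [Be, Chapters III and VII].

**(F1)** A contraction $T$ of class $C_0$ is unitarily equivalent to multiplication by $z$ on $H^2(E)/\Theta H^2(E)$, where its characteristic function $\Theta\in H^\infty(B(E))$ is inner from both sides. One has $f(T)=0$ if and only if $fI=\Theta G$ for some $G\in H^\infty(B(E))$. Also $\|\Theta(\lambda)^{-1}\|=R_T(\lambda)$ when $\theta(\lambda)\ne0$. Thus $\Omega=\theta\Theta^{-1}$ is analytic and contractive, and
$$\Theta\Omega=\Omega\Theta=\theta I,\qquad \|\Omega(\lambda)\|=|\theta(\lambda)|R_T(\lambda).\tag{1}$$

**(F2)** If $u\mid\theta$, then $\operatorname{ran}u(S(\theta))=\ker(\theta/u)(S(\theta))=uH^2/\theta H^2$. For any inner $u$, the restriction of $S(\theta)$ to $\ker u(S(\theta))$ is unitarily equivalent to $S(\gcd(u,\theta))$.

The operator $b_\lambda(S(\theta))$ is unitarily equivalent to $S(\theta\circ b_{-\lambda})$. Its modulus equals $|\theta(\lambda)|$ on a line and is the identity on the orthogonal complement of that line.

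By Sarason's theorem, $\|f(S(\theta))\|=\operatorname{dist}(f,\theta H^\infty)$, and the commutant of $S(\theta)$ is $H^\infty(S(\theta))$.

**(F3)** If $T$ is of class $C_0$ and has finite multiplicity, then so does its restriction to any invariant subspace. Every injective operator commuting with such a $T$ has dense range.

If $v(T)$ has closed range, let $\kappa(v)$ be the least constant such that each $y$ in that range has a preimage of norm at most $\kappa(v)\|y\|$. Equivalently, $\kappa(v)$ is the least constant with $\operatorname{dist}(x,\ker v(T))\le\kappa(v)\|v(T)x\|$ for all $x$.

For inner $v$ we have $v-v(\lambda)=b_\lambda g$ with $\|g\|_\infty\le2$. Hence
$$\|v(T)x\|\le|v(\lambda)|\,\|x\|+2\|b_\lambda(T)x\|.\tag{2}$$
When $\theta(\lambda)\neq0$, it follows that $\|b_\lambda(T)^{-1}v(T)\|\le|v(\lambda)|R_T(\lambda)+2$. If $v(T)$ has closed range, we get
$$\big\|b_\lambda(T)^{-1}|_{\operatorname{ran}v(T)}\big\|\le\kappa(v)\big(|v(\lambda)|R_T(\lambda)+2\big).\tag{3}$$

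## 3. Proof of Theorem D

We first find a function $yFx$ that is an invertible function times a finite product of interpolating Blaschke products. Then we remove its zeros.

### 3.1. Sparse sets

For a dyadic arc $I\ne\mathbb T$ of length $|I|$, define the *box*
$$W_I=\{r\zeta:\zeta\in\bar I,\ |I|/2\le\log(1/r)\le|I|\},$$
and let $W_{\mathbb T}=\{|z|\le e^{-\pi}\}$. Put $z_I=e^{-3|I|/4}\zeta_I$, where $\zeta_I$ is the midpoint of $I$. The boxes cover $\mathbb D$ and have uniformly bounded hyperbolic diameters.

A family $\mathcal A$ of dyadic arcs is *Carleson* if $\sum_{Q\in\mathcal A,\,Q\subset I}|Q|\le C|I|$ for all dyadic $I$. Call $A\subset\mathbb D$ *sparse* if $\{I:W_I\cap A\neq\emptyset\}$ is Carleson. Finite unions of sparse sets are sparse. If $\mathcal A$ is Carleson, then every hyperbolic neighbourhood of $\bigcup_{I\in\mathcal A}W_I$ of fixed radius is sparse.

By Carleson's theorem, a hyperbolically separated sequence in a sparse set is interpolating. We allow finite and empty sequences. An interpolating sequence $(z_j)$ has two standard properties [Gar, Chapters VII and X]:

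- Its Blaschke product is bounded below outside $\bigcup_j\{|b_{z_j}|<1/2\}$.
- There are *Beurling functions* $\beta_j\in H^\infty$ with $\beta_j(z_k)=\delta_{jk}$ and $\sum_j|\beta_j|\le M<\infty$.

Let $\mathcal N$ be the set of functions $gB_1\cdots B_m$, with $g$ invertible in $H^\infty$ and each $B_i$ an interpolating Blaschke product. Write $Z(a)$ for the zero set of $a$ in $\mathbb D$.

**Lemma 1.** (i) *If $a\in H^\infty$ is bounded below outside a sparse set, then $a\in\mathcal N$.*

(ii) *If $a\in\mathcal N$ and $f\in H^\infty$ is bounded below on $Z(a)$, then $aH^\infty+fH^\infty=H^\infty$.*

*Proof.* (i) Assume $\|a\|_\infty\le1$ and write $a=Bg$, with $B$ a Blaschke product and $g$ zero-free. A sparse set contains no hyperbolic disc of sufficiently large radius. So every $z$ lies within a fixed distance of a point $w$ with $|a(w)|\ge c>0$.

Harnack's inequality for $-\log|g|$ shows that $g$ is invertible. The zeros $z_j$ of $B$ satisfy $\sum_j(1-|b_{z_j}(w)|^2)\le2\log(1/c)$. The terms at $z$ and at $w$ are comparable, so
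$$\sup_z\sum_j(1-|b_{z_j}(z)|^2)<\infty.$$
This says that $\sum(1-|z_j|)\delta_{z_j}$ is a Carleson measure. Equivalently, $B$ is a finite product of interpolating Blaschke products [MS].

(ii) For each factor $B_i$, interpolate $1/f$ on its zeros to get $1-g_if\in B_iH^\infty$. Multiply these relations. ∎

**Lemma 2.** *Let $X,Y$ be Banach spaces, $f\in H^\infty(Y)$ and $G\in H^\infty(B(X,Y))$. Suppose that $\|f\|+\|G\|$ is bounded below on a finite union $Z$ of interpolating sequences. Then the set of $t\in H^\infty(X)$ for which $\|f+Gt\|$ is bounded below on $Z$ is open and dense.*

*Proof.* Openness is clear, so it suffices to prove density for one interpolating sequence $(z_j)$. Fix $t_0$ and $\varepsilon>0$, and put $f_0=f+Gt_0$. Then $\|f_0\|+\|G\|$ is bounded below on the sequence.

Choose unit vectors $e_j$ with $\|G(z_j)e_j\|\ge\frac12\|G(z_j)\|$. In any normed space, $\max_\pm\|p\pm q\|\ge\max(\|p\|,\|q\|)$. After changing signs of the $e_j$, we therefore have
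$$\|f_0(z_j)+\varepsilon G(z_j)e_j\|\ge\max\big(\|f_0(z_j)\|,\tfrac\varepsilon2\|G(z_j)\|\big).$$
The function $t=t_0+\varepsilon\sum_j\beta_je_j$ works, and $\|t-t_0\|_\infty\le M\varepsilon$. ∎

The next lemma is a Runge theorem of the kind proved by Suárez [Su] and Brudnyi [Br]. We prove the form we need.

**Lemma 3.** *Let $A$ be sparse. There are a sparse set $A'\supset A$ and a Blaschke product $B$, bounded below outside $A'$, with the following property. Let $X$ be a Banach space. Let $\varphi:\mathbb D\to X$ be smooth and bounded, with $(1-|z|)\|\bar\partial\varphi\|$ bounded and $\bar\partial\varphi=0$ outside $A$. Then there are $C$ and functions $\xi_N\in H^\infty(X)$, $N\ge1$, such that*
$$\|\xi_N-B^N\varphi\|\le C2^{-N}|B|^N\quad\text{outside }A'.$$

*Proof.* Take a maximal sequence $(z_j)$ in $A$ with $|b_{z_j}(z_k)|\ge1/4$ for $j\ne k$. It is interpolating. Let $B$ be its Blaschke product, write $b_j=b_{z_j}$, and put $A'=\bigcup_j\{|b_j|<1/2\}$. By maximality, $A$ is covered by disjoint Borel sets $A_j\subset\{|b_j|<1/4\}$.

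Let $o_j$ be the outer factor of $\beta_j$. Then $\sum|o_j|\le M$ almost everywhere on $\mathbb T$. By Poisson majorization, this series converges locally uniformly in $\mathbb D$ and is bounded by $M$ there. Since $|o_j(z_j)|\ge1$, Harnack's inequality for $\log(M/|o_j|)$ gives $|o_j|\ge1/M$ on $A_j$.

Define $h_j$ by
$$(h_j\circ b_j)\,\overline{b_j'}=\mathbf 1_{A_j}\,o_j^{-1}\,\bar\partial\varphi .$$
The $h_j$ are uniformly bounded and are supported in $\{|w|\le1/4\}$. Their Cauchy transforms
$$v_j(w)=\frac1\pi\int\frac{h_j(\zeta)}{w-\zeta}\,dA(\zeta)$$
are continuous and uniformly bounded, and $\bar\partial v_j=h_j$ in the sense of distributions. For $|w|>1/4$ we have $v_j(w)=\sum_{k\ge1}c_{jk}w^{-k}$, with $\|c_{jk}\|\le C4^{-k}$.

The function $v=\sum_jo_j\,(v_j\circ b_j)$ is bounded and continuous, and $\bar\partial v=\bar\partial\varphi$. Thus $\varphi-v\in H^\infty(X)$. Put
$$\xi_N=B^N(\varphi-v)+\sum_jo_j\sum_{k=1}^Nc_{jk}\frac{B^N}{b_j^k}\in H^\infty(X).$$
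Outside $A'$ all $|b_j|\ge1/2$, and
$$\xi_N-B^N\varphi=-B^N\sum_jo_j\sum_{k>N}c_{jk}b_j^{-k}.$$
This gives the estimate. ∎

### 3.2. A coefficient with few zeros

**Lemma 4.** *Under the hypothesis of Theorem D, there are $x_1\in H^\infty(E_1)$ and $y_1\in H^\infty(E_2^*)$ such that $y_1Fx_1$ is bounded below outside a sparse set.*

*Proof.* Normalize so that $0<\delta<\|F(z)\|\le1$. For each dyadic $I$, choose unit vectors $e_I\in E_1$ and $e_I^*\in E_2^*$ such that $f_I=e_I^*Fe_I$ satisfies $|f_I(z_I)|>\delta$.

*Step 1: Carleson's stopping time.* We use the minimum modulus theorem [Gar, Theorem VIII.3.2], applied to $f(e^{i\zeta})$. It provides $\alpha=\alpha(\delta)\in(0,\delta)$ with the following property. If $\|f\|_\infty\le1$ and $|f(z_I)|>\delta$, then the maximal dyadic arcs $Q\subset I$ with $\sup_{W_Q}|f|<\alpha$ have total length at most $|I|/2$.

Call these arcs, for $f=f_I$, the *children* of $I$. Let $\mathcal S$ consist of $\mathbb T$ and all its descendants. Then $\sum_{Q\in\mathcal S,\,Q\subset I}|Q|\le2|I|$ for every dyadic $I$. If $\hat I$ is the smallest member of $\mathcal S$ containing $I$, then
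$$\sup_{W_I}|f_{\hat I}|\ge\alpha.\tag{4}$$

Call $W_I$ *bad* if it meets a box $W_K$ with $\hat K\ne\hat I$. We claim that the union $A$ of the bad boxes is sparse.

Let $\mathcal B$ consist of the dyadic arcs that lie in some $Q\in\mathcal S$ and share an endpoint with that $Q$. Consider the members of $\mathcal B$ inside a dyadic arc $I$. Those arising from some $Q\subset I$ have total length at most $8|I|$. Those arising from some $Q\supset I$ share an endpoint with $I$, so their total length is at most $4|I|$. Hence $\mathcal B$ is Carleson.

If $W_I$ meets $W_K$ and $\hat I\ne\hat K$, then some $Q\in\mathcal S$ contains exactly one of $I,K$. That arc belongs to $\mathcal B$. The claim follows.

*Step 2: approximation.* Take a smooth partition of unity $(\psi_I)$ with $(1-|z|)|\nabla\psi_I|\le C$, such that the support of $\psi_I$ meets only boxes that meet $W_I$. Put
$$\varphi=\sum_I\psi_Ie_{\hat I},\qquad\varphi_*=\sum_I\psi_Ie^*_{\hat I}.$$
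Near a box $W_I$ that is not bad, these functions equal $e_{\hat I}$ and $e^*_{\hat I}$. Lemma 3 therefore applies to both, with the same $A'$ and $B$. For large $N$ it gives $x_1,y_1$ such that $a=y_1Fx_1$ satisfies
$$|a-B^{2N}\varphi_*F\varphi|\le\tfrac\alpha2|B|^{2N}\quad\text{outside }A'.$$
By (4), there is $c>0$ such that $\sup_{W_I}|a|\ge c$ whenever $W_I\cap A'=\emptyset$.

*Step 3: a pointwise bound.* Consider the arcs $I$ with $\sup_{W_I}|a|\ge c$ and $\inf_{W_I}|a|<c/2$. Each such box contains a point where $(1-|z|)|a'(z)|\ge c'>0$. By subharmonicity of $|a'|^2$, the measure $(1-|z|)|a'|^2\,dA$ gives mass at least $c''|I|$ to the hyperbolic 1-neighbourhood of $W_I$.

These neighbourhoods have bounded overlap. The measure is a Carleson measure because $a$ is bounded [Gar, §VI.3]. So these arcs form a Carleson family. Outside their boxes and the boxes meeting $A'$, we have $|a|\ge c/2$. ∎

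### 3.3. Removing the zeros

Take $a=y_1Fx_1$ from Lemma 4. By Lemma 1, $a\in\mathcal N$.

Lemma 2 with $f=0$ gives $x_2\in H^\infty(E_1)$ such that $\|Fx_2\|$ is bounded below on $Z(a)$. A second application gives $y_2\in H^\infty(E_2^*)$ such that $d=y_2Fx_2$ is bounded below on $Z(a)$. Put $p=y_1Fx_2$ and $q=y_2Fx_1$.

By Lemma 2 there is $s\in H^\infty$ of arbitrarily small norm such that $\tilde p=p+sd$ is bounded below on $Z(a)$. For small $s$, the function $\tilde a=a+sq$ is still bounded below outside a sparse set, so $\tilde a\in\mathcal N$. With $\tilde y_1=y_1+sy_2$ we have
$$\tilde y_1Fx_1=\tilde a,\qquad \tilde y_1Fx_2=\tilde p.$$

The ideal generated by $\tilde a,\tilde p,q$ contains $a$ and $\tilde p$, so it is $H^\infty$. Hence $|\tilde p|+|q|\ge2\eta$ on $Z(\tilde a)$ for some $\eta>0$. Factor $\tilde a=a_1a_2$, where $a_1$ is the Blaschke product over those zeros, with multiplicity, at which $|\tilde p|\ge\eta$. Then $a_1,a_2\in\mathcal N$, and $|q|\ge\eta$ on $Z(a_2)$.

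By Lemma 1 there are $k,l\in H^\infty$ with $ka_1+l\tilde p=1$. We may replace $(k,l)$ by $(k+t\tilde p,\,l-ta_1)$ for any $t\in H^\infty$. Since $|k|+|\tilde p|$ is bounded below, Lemma 2 lets us assume that $k$ is bounded below on $Z(a_2)$.

Put $x=kx_1+la_2x_2$. Then
$$\tilde y_1Fx=a_2,\qquad y_2Fx=kq+la_2d.$$
The second function is bounded below on $Z(a_2)$. By Lemma 1, $g_1a_2+g_2\,y_2Fx=1$ for some $g_1,g_2\in H^\infty$. Take $y=g_1\tilde y_1+g_2y_2$. This proves Theorem D. ∎

## 4. Proof of Theorem B

By (F2) and the open mapping theorem, both forms of (ii) say that, for some $c>0$,
$$\|f(T)\|\ge c\|f(S(\theta))\|\qquad(f\in H^\infty).\tag{5}$$
Clearly (i) implies (5).

Assume (5), and let $\theta(\lambda)\neq0$. For $f=(\theta-\theta(\lambda))/b_\lambda$ we have $f(T)=-\theta(\lambda)b_\lambda(T)^{-1}$. The same identity for $S(\theta)$ gives $\|f(S(\theta))\|=1$. Thus $|\theta(\lambda)|R_T(\lambda)\ge c$, which is (iii).

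Assume (iii). By (1) and continuity, $\inf_{\mathbb D}\|\Omega\|>0$. Theorem D gives $x,y$ with $y\Omega x=1$. Define
$$X:H^2/\theta H^2\to H^2(E)/\Theta H^2(E),\qquad X[f]=[fx],$$
and, in the opposite direction, $Y[h]=[y\Omega h]$. These maps are well defined, because $\theta fx=\Theta(f\Omega x)$ and $y\Omega\Theta h=\theta\,yh$.

They are bounded, they intertwine multiplication by $z$, and $YX=I$. So the model space of $T$ is the topological direct sum of the invariant subspaces $\operatorname{ran}X$ and $\ker Y$. On the first, $T$ is similar to $S(\theta)$. This is (i). ∎

## 5. Closed ranges force maximal resolvent growth

Call a contraction $T$ of class $C_0$ with minimal function $\theta$ *exact* if
$$\operatorname{ran}u(T)=\ker(\theta/u)(T)\qquad\text{for every inner }u\mid\theta.$$

**Lemma 5.** *If $T$ is exact, then $\sup_{u\mid\theta}\kappa(u)<\infty$.*

*Proof.* For $uv\mid\theta$ we claim that
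$$\kappa(uv)\le\kappa(u)\kappa(v),\tag{6}$$
$$\kappa(v)\le\kappa(uv)+\kappa(\theta/u)\big(1+\kappa(uv)\big).\tag{7}$$

For (6), write $y\in\operatorname{ran}(uv)(T)$ as $u(T)x$ with $\|x\|\le\kappa(u)\|y\|$. Then $(\theta/v)(T)x=(\theta/(uv))(T)y=0$. So $x\in\operatorname{ran}v(T)$, and (6) follows.

For (7), let $y\in\operatorname{ran}v(T)$ be a unit vector. Write $u(T)y=(uv)(T)x$ with $\|x\|\le\kappa(uv)$. Then $y-v(T)x\in\ker u(T)$. It therefore equals $(\theta/u)(T)x'$ for some $x'$ with $\|x'\|\le\kappa(\theta/u)(1+\kappa(uv))$. Hence $y=v(T)\big(x+(\theta/(uv))(T)x'\big)$, which gives (7).

Now write $\theta=\prod_jB_j^{m_j}\cdot s_\mu$, where the $B_j$ are distinct normalized Blaschke factors and $s_\mu$ is the singular inner function with measure $\mu$. Up to constants, the divisors $\prod B_j^{k_j}\cdot s_\nu$ are parametrized by the compact metrizable space
$$\mathcal D=\prod_j\{0,\dots,m_j\}\times\{\nu:0\le\nu\le\mu\},$$
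where measures carry the weak-star topology.

Convergence in $\mathcal D$ implies pointwise convergence in $\mathbb D$. Since all the functions are inner, it implies convergence in $H^2$. By the absolutely continuous unitary dilation of $T$, both $u(T)$ and $u(T)^*$ are then strongly continuous on $\mathcal D$. The condition $\kappa(u)\le N$ is equivalent to
$$\|u(T)x\|\le N\|u(T)^*u(T)x\|\quad\text{for all }x,$$
so it defines a closed subset of $\mathcal D$.

By Baire's theorem, there is $N$ such that $\kappa\le N$ on a nonempty open set of the form $\{k_j=k_j^0\text{ for }j\le p,\ \nu\in O\}$. Fix $\nu_0\in O$. Choose an integer $r$ so large that $(1-\frac1r)\nu_0+\frac1r\nu\in O$ whenever $0\le\nu\le\mu$. Put
$$u=\prod_{j\le p}B_j^{k_j^0}\cdot s_{(1-1/r)\nu_0}.$$
Then $\kappa(uv)\le N$ for every $v=\prod_{j>p}B_j^{k_j}\cdot s_{\nu/r}$ with $0\le k_j\le m_j$ and $0\le\nu\le\mu$. By (7), $\kappa$ is bounded on these $v$.

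Every divisor of $\theta$ is a product of $r$ such functions and one of the finitely many divisors of $\prod_{j\le p}B_j^{m_j}$. Now apply (6). ∎

**Proposition 6.** *Every exact $T$ satisfies* (R). *More precisely, if $\kappa(u)\le K$ for all $u\mid\theta$ and $t=1/(24K^2)$, then $|\theta|R_T\ge t^3/2$.*

*Proof.* Write $R=R_T$, and note that $K\ge\kappa(1)=1$. For $u\mid\theta$ let $R_u(\lambda)=\|b_\lambda(T)^{-1}|_{\ker u(T)}\|$. Exactness and (3), with $v=\theta/u$, give
$$|\theta(\lambda)|R(\lambda)\ge|u(\lambda)|\big(R_u(\lambda)/K-2\big).\tag{8}$$

*Step 1: a gap.* We claim that if $0<|\theta(\lambda)|<t$, then
$$R(\lambda)\le1/t\qquad\text{or}\qquad|\theta(\lambda)|R(\lambda)\ge t^2.\tag{9}$$

Suppose first that $\theta$ has a Blaschke factor $u$ with $|u(\lambda)|<t$. Then $\ker u(T)$ is a nonzero eigenspace, so $R_u(\lambda)=1/|u(\lambda)|$. By (8), $|\theta(\lambda)|R(\lambda)\ge1/K-2t\ge t^2$.

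Otherwise $\theta$ is a product of inner functions each of modulus at least $t$ at $\lambda$: use its Blaschke factors and high roots of its singular factor. Some partial product $u$ then satisfies $t^2\le|u(\lambda)|\le t$.

Suppose $R(\lambda)>1/t$, and choose a unit vector $x$ with $\|b_\lambda(T)x\|<t$. By (2), $\|u(T)x\|\le3t$. The orthogonal projection $x'$ of $x$ onto $\ker u(T)$ therefore satisfies $\|x-x'\|\le3Kt$. Hence $\|x'\|\ge1/2$ and $\|b_\lambda(T)x'\|\le4Kt$. This gives $R_u(\lambda)\ge1/(8Kt)=3K$. By (8), $|\theta(\lambda)|R(\lambda)\ge t^2$, and (9) is proved.

*Step 2: connectedness.* Let $\eta=t^3/2$, and let $V$ be a component of $\{|\theta|<\eta\}$. On $V$, the second alternative in (9) implies $R>2/t$. The set $V\setminus Z(\theta)$ is connected and $R$ is continuous on it. So one of the two alternatives holds throughout this set.

*Step 3: the first alternative contradicts the minimality of $\theta$.* Suppose $R\le1/t$ on $V\setminus Z(\theta)$. Zeros of $\theta$ are eigenvalues of $T$, so $V$ contains none. Define
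$$h=\log(\eta/|\theta|)\ \text{ on }V,\qquad h=0\ \text{ on }\mathbb D\setminus V.$$
This function is continuous, nonnegative and subharmonic.

By (1), $\|\Omega\|\le|\theta|/t\le|\theta|/\eta$ on $V$, and $\|\Omega\|\le1$ everywhere. Thus $h\le-\log\|\Omega\|$ on $\mathbb D$. The right side is superharmonic and not identically infinite. It therefore majorizes the Poisson integral of $h|_{r\mathbb T}$ on $r\mathbb D$, for each $r<1$. These integrals increase to a harmonic function $\tilde h$ with
$$h\le\tilde h\le-\log\|\Omega\|.$$

Choose an analytic $w$ with $|w|=e^{-\tilde h}$. Then $|\theta|\le\|\Omega\|\le|w|\le1$, so $w$ is an inner divisor of $\theta$. It is nonconstant, because $|w|<1$ on $V$. But $\Omega/w$ is bounded and $(\theta/w)I=\Theta\cdot(\Omega/w)$. By (F1), $(\theta/w)(T)=0$, a contradiction.

Thus $|\theta|R\ge t^2$ wherever $0<|\theta|<\eta$. Where $|\theta|\ge\eta$, we have $|\theta|R\ge\eta$ because $R\ge1$. ∎

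## 6. Proof of Theorem A

Conditions (b) and (c) are invariant under similarity. The operator $J$ satisfies (b), since $u(S(\theta_j))$ has closed range for $j\le k$ and vanishes for $j>k$. It satisfies (c) as well: take the span of the lines given by (F2) in the first $k$ summands. So (a) implies (b) and (c).

Condition (c) with $k=1$ gives (R). We show next that (b) does too.

*Step 1: exact pieces.* Assume (b). Put $q_k=\theta_k/\theta_{k+1}$ and
$$L_k=\operatorname{ran}\theta_{k+1}(T)\cap\ker q_k(T).$$
This is a closed invariant subspace. Suppose $q_k$ is nonconstant. We claim that $T|_{L_k}$ is exact, with minimal function $q_k$.

Choose injective operators $X,Y$ with $XT=JX$ and $YJ=TY$. The operator $Y$ maps the subspace $\theta_{k+1}H^2/\theta_kH^2$ of the $k$-th summand into $L_k$. On that subspace $J$ has minimal function $q_k$. Hence so does $T|_{L_k}$.

Let $w\mid q_k$, and let
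$$G=\operatorname{ran}\theta_{k+1}(T)\cap\ker(q_k/w)(T),$$
which is the kernel of $(q_k/w)(T)$ in $L_k$. Applying (F2) in each summand gives
$$XG\subset\operatorname{ran}\theta_{k+1}(J)\cap\ker(q_k/w)(J)\subset\operatorname{ran}(w\theta_{k+1})(J).$$
Indeed, the components with $j>k$ vanish, and for $j\le k$ the function $\theta_jw/q_k$ is a multiple of $w\theta_{k+1}$.

It follows that $YXG\subset\operatorname{ran}(w\theta_{k+1})(T)$, and this range is closed by (b). The injection $YX$ commutes with $T$ and leaves $G$ invariant. By (F3), $YXG$ is dense in $G$. Thus every $g\in G$ has the form $w(T)\theta_{k+1}(T)x$, and then $\theta_{k+1}(T)x\in L_k$. So $G\subset w(T)L_k$. The reverse inclusion is clear, and the claim is proved.

*Step 2: (b) implies (R).* By Proposition 6 and (3), there are $c,K>0$ such that
$$\frac{c}{|q_k(\lambda)|}\le\big\|b_\lambda(T)^{-1}|_{L_k}\big\|\le K\big(|\theta_{k+1}(\lambda)|R_T(\lambda)+2\big)$$
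whenever $q_k$ is nonconstant and $\theta_1(\lambda)\ne0$. Let $\varepsilon=\min(c/(3K),1/2)$. If $|q_k(\lambda)|<\varepsilon$, the inequality gives $|\theta_k(\lambda)|R_T(\lambda)\ge\varepsilon$.

Take the least such $k$. Since $\theta_1=q_1\cdots q_{k-1}\theta_k$, we obtain $|\theta_1(\lambda)|R_T(\lambda)\ge\varepsilon^n$. If there is no such $k$, then $|\theta_1(\lambda)|\ge\varepsilon^n$, and the same bound holds.

*Step 3: induction on $n$.* Assume (b) or (c). By (R) and Theorem B, $T$ is similar to $S(\theta_1)\oplus T'$. The operator $T'$ has finite multiplicity and is annihilated by $\theta_1$. If $J'$ is its Jordan model, then $S(\theta_1)\oplus J'$ is a Jordan model of $T$. By uniqueness,
$$J'=S(\theta_2)\oplus\dots\oplus S(\theta_n).$$
For $n=1$ this finishes the proof. For $n>1$ it remains to see that $T'$ inherits the hypothesis. This is clear for (b).

For (c), put $A=b_\lambda(S(\theta_1))$ and $A'=b_\lambda(T')$. It suffices to show that $s_k(A')\le s_{k+1}(A\oplus A')$ for $k<n$. Since $A'$ is a contraction, we need only consider a $(k+1)$-dimensional space $L$ on which $A\oplus A'$ has norm $s<1$.

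By (F2), $A$ is isometric on a hyperplane $P$. The vectors $(p,h)\in L$ with $p\in P$ form a space of dimension at least $k$, and they satisfy
$$\|p\|^2+\|A'h\|^2\le s^2(\|p\|^2+\|h\|^2).$$
On this space the map $(p,h)\mapsto h$ is therefore injective, and $\|A'h\|\le s\|h\|$. Hence $s_k(A')\le s$. ∎

*Proof of Corollary 1.* Theorem A with $n=1$ shows that similarity, the closed range condition and (R) are equivalent. By Theorem B, (R) is equivalent to closedness of $H^\infty(T)$. Similarity implies the commutant condition by Sarason's theorem. The commutant condition implies that $H^\infty(T)$ is closed. ∎

## 7. Dimension-free bounds and counterexamples

### 7.1. Gluing matrices

Let $N_m$, $m\ge1$, be contractive matrices with spectra in $\mathbb D$ and minimal functions $\phi_m$. The sets $\{|\phi_m|<\exp(-2^{-m})\}$ are relatively compact in $\mathbb D$. So we can choose $\lambda_m$ such that, with $\omega_m=\phi_m\circ b_{\lambda_m}$, the sets $\{|\omega_m|<\exp(-2^{-m})\}$ are pairwise disjoint. After normalization by unimodular constants, $\omega=\prod\omega_m$ converges, and
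$$|\omega|\ge e^{-1}\inf_m|\omega_m|,\qquad|\omega_m|+|\omega/\omega_m|\ge e^{-1}.\tag{10}$$

Put $T_m=b_{-\lambda_m}(N_m)$. The *glued operator* $T=\bigoplus T_m$ is of class $C_0$, with minimal function $\omega$. It has three properties.

**(G1)** The operators $v(T_m)$, for inner $v\mid\omega/\omega_m$, have inverses bounded uniformly in $m$ and $v$. This follows from (10) and Carleson's corona theorem with bounds.

**(G2)** By (G1), the $m$-th summand is $\ker\omega_m(T)$. If each $N_m$ has a cyclic unit vector $\xi_m$, then $\xi=\bigoplus2^{-m}\xi_m$ is cyclic for $T$, because $(\omega/\omega_m)(T)\xi$ generates the $m$-th summand.

**(G3)** Suppose $T$ is similar to $\bigoplus_iS(\psi_i)$. Restrict the similarity to $\ker\omega_m(T)$ and use (F2). Then $N_m$ is similar to $\bigoplus_iS(\gcd(\psi_i,\omega_m)\circ b_{-\lambda_m})$, with condition number bounded independently of $m$.

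**Corollary 2.** *For each $\delta>0$ there is $C(\delta)<\infty$ with the following property. Let $N$ be a cyclic contractive matrix of any size, with spectrum in $\mathbb D$ and minimal function $\phi$. If $|\phi|R_N\ge\delta$, then $XNX^{-1}=S(\phi)$ for some $X$ with $\|X\|\|X^{-1}\|\le C(\delta)$.*

By §4, the hypothesis holds if $\|f(N)\|\ge\delta\|f(S(\phi))\|$ for all $f\in H^\infty$. By Proposition 6, it holds with $\delta=\frac12(\varepsilon^2/24)^3$ if the nonzero singular values of all $u(N)$, $u\mid\phi$, are at least $\varepsilon$.

*Proof.* Otherwise, glue a sequence $N_m$ whose best condition numbers tend to infinity. The glued operator is cyclic. The hypothesis is Möbius invariant, so (10) gives
$$R_T=\sup_mR_{T_m}\ge\frac{\delta}{\inf_m|\omega_m|}\ge\frac{\delta}{e|\omega|}.$$
By Corollary 1, $T$ is similar to $S(\omega)$. This contradicts (G3). ∎

### 7.2. Proof of Theorem C

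Let $(f_i)_{i\ge1}$ be a conditional Schauder basis of $\ell^2$ [LT, §2.b]. The tail projections $Q_s\big(\sum c_if_i\big)=\sum_{i>s}c_if_i$ have norms bounded by some $K$.

Fix $m$ and let $E=\operatorname{span}(f_1,\dots,f_m)$. For integers $|t|<m$, define Hilbert spaces
$$H_t=\operatorname{span}\{f_i:|t|<i\le m\}\quad(t\le0),\qquad H_t=E/\operatorname{span}(f_1,\dots,f_t)\quad(t>0).$$
Let $f_{i,t}$, for $|t|<i\le m$, be the image of $f_i$ in $H_t$. These vectors form a basis of $H_t$.

The inclusions and quotient maps $H_t\to H_{t+1}$, together with the zero map on $H_{m-1}$, define a nilpotent contraction $N=N_m$ on $\bigoplus_tH_t$. It sends $f_{i,t}$ to $f_{i,t+1}$ if $t+1<i$, and to $0$ otherwise.

*The ranges are uniformly closed.* Let $y\in N^kH_t$ be nonzero. Then $y=\sum_{i>s}c_if_{i,t+k}$, where $s=\max(|t|,|t+k|)$. The projection $Q_s$ sends every representative of $y$ in $E$ to $\sum c_if_i$. Hence the preimage $\sum c_if_{i,t}$ has norm at most $\|\sum c_if_i\|\le K\|y\|$. The spaces $H_t$ are orthogonal, so the same bound holds on the whole range of $N^k$.

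Let $T$ be glued from the $N_m$. For an inner $u\mid\omega$, the operator $u(T_m)$ is a power of $N_m$ times an operator as in (G1). Therefore $u(T)$ has closed range.

*There is no similarity.* Suppose $T$ is similar to an orthogonal sum of Jordan blocks. By (G3), each $N=N_m$ is similar to an orthogonal sum $N'$ of nilpotent Jordan cells, with condition number at most a fixed $C$. For $1\le i\le m$ put
$$L_i=\ker N^i\cap\operatorname{ran}N^{i-1}=\operatorname{span}\{f_{j,t}:t\ge|i-j|\},\qquad L=\sum_iL_i.$$
Then $L=\bigoplus_{t\ge0}H_t$ and $NL=\bigoplus_{t\ge1}H_t$. So $L/NL$ is isometric to $E$, and the image of $L_i$ in it is $\mathbb Cf_i$.

For $N'$, the corresponding spaces $L_i'$, $L'$ and $N'L'$ are all spanned by subsets of one orthonormal basis. The images of the $L_i'$ in $L'/N'L'$ are therefore distinct coordinate lines, and so are orthogonal. The similarity induces an isomorphism of the two quotients with condition number at most $C$. Consequently
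$$\Big\|\sum_{i\le m}\pm c_if_i\Big\|\le C\Big\|\sum_{i\le m}c_if_i\Big\|$$
for all $m$, all coefficients and all signs. This contradicts the conditionality of the basis. ∎

**Remark.** In [C2], Question 2 is also posed for two arbitrary multiplicity-free operators. In that generality the answer is negative. Let $N_me_1=e_2$, $N_me_2=e_3/m$ and $N_me_3=0$ on $\mathbb C^3$. The glued operator $T$ and its transpose $T^{\mathsf t}$ are cyclic, and $\|f(T)\|=\|f(T^{\mathsf t})\|$ for all $f\in H^\infty$. But $N_m$ has norm $1/m$ on $\ker N_m^2$, while $N_m^{\mathsf t}$ has norm $1$ on $\ker(N_m^{\mathsf t})^2$. By (G2), $T$ and $T^{\mathsf t}$ are not similar.
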